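\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\ee}{\mathfrak{e}}

\begin{document}

\title{The Classical-Field Method beyond Leading Order: Above-Cutoff Atoms and the Optimal Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the suggestion of Wright, Davis and Proukakis that the classical-field (c-field) method can be extended to include the dynamics of the atoms above its cutoff. We consider a three-dimensional Bose gas with a smooth interaction in a periodic box, in the high-temperature limit in which its lowest modes fluctuate non-perturbatively. We prove that the leading effect of the above-cutoff atoms is an instantaneous screening of the interaction. With this screening included, the projected Gross-Pitaevskii equation reproduces the exact number-conserving multi-time correlations of the low modes, on any fixed time interval, both in equilibrium and after release from an external potential. For a cutoff at or above the thermal scale the error is $O(T^{-3/4+\epsilon})$, whereas that of the unscreened equation can be of order $T^{-1/2}$. The screening vanishes at one cutoff energy, $16k_{\rm B}T/[\pi\zeta(1/2)^2]\approx2.39\,k_{\rm B}T$, at which the ordinary c-field method attains the improved accuracy for all of these correlations at once.
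\end{abstract}

\maketitle

\section{Introduction}

In Ref.~\cite{WDP}, Wright, Davis and Proukakis (WDP) defended the c-field method against a critique based on the Beliaev broken-symmetry approach. They accepted that the projected Gross-Pitaevskii equation (PGPE) omits the motion of the above-cutoff atoms, which matters for some collective oscillations~\cite{BB}, but argued that nothing fundamental prevents its inclusion. They also expected the results to be insensitive to the cutoff within a window extending to about $k_{\rm B}T$. Neither statement came with an error estimate.

Three lines of work bear on these statements. Classical fields have been coupled to a Boltzmann equation for the thermal cloud~\cite{Stoof,PRS}, by approximations whose error is not controlled. Cutoffs have been chosen by matching static properties of the ideal gas~\cite{WGR,PD}, and static corrections to the classical coupling constant have been computed perturbatively~\cite{AMT}. Finally, the c-field description has been derived rigorously as a limit of the quantum gas: for equilibrium states~\cite{LNR,FKSS22}, for time-dependent correlations in one dimension~\cite{FKSS19}, and recently by Nam, Zhu and Zhu (NZZ) for time-dependent correlations in two and three dimensions~\cite{NZZ}. The NZZ theorem is the closest result to ours. It is proved by compactness, and gives neither a rate nor a correction term. The above-cutoff dynamics do not appear in the limit.

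Here we go one order beyond this limit in three dimensions. We obtain a rate of convergence whose exponent does not deteriorate with time, identify the leading correction, and show that a simple extension of the PGPE removes it. No symmetry breaking or well-defined condensate is assumed.

\section{Basis of the Screened Classical-Field Approximation}

\subsection{Quantum and Classical Models}

We work on the torus $(\mathbb R/2\pi\mathbb Z)^3$ with $\hbar=2m=1$ and $\beta=1/k_{\rm B}T\to0$. Let $h=-\nabla^2+\kappa$, with $\kappa>0$ and eigenvalues $\varepsilon_p=|p|^2+\kappa$, $p\in\mathbb Z^3$. Write $\hat N[X]=\sum X_{pp'}\hat a_p^\dagger\hat a_{p'}$ and $\hat N=\hat N[1]$. The scaled Bose occupations are
\[
c_p=c(\varepsilon_p),\qquad c(\varepsilon)=\beta/(e^{\beta\varepsilon}-1),
\]
and $c$ also denotes the operator $c(h)$.

The pair potential is $\beta\sum_kw_ke^{ik\cdot x}$, where $w_k=w_{-k}\ge0$ decays faster than any power of $|k|$. We split it into real \emph{channels} $f_j$: the constant $f_0=\sqrt{w_0}$, and $\sqrt{2w_k}\cos k\cdot x$ and $\sqrt{2w_k}\sin k\cdot x$ for each pair $\pm k\neq0$. Channel $j$ has wave vector $k_j$ and strength $w_j$. The Hamiltonian and initial state are
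\begin{gather}
\hat H=\hat N[h]+\frac1{2\beta}\sum_j\hat q_j^2,\qquad \hat q_j=\beta\hat N[f_j]-\Tr(cf_j),\\
\hat\rho=\mathcal Z^{-1}e^{-\beta\hat N[h]-\hat W},\qquad \hat W=\frac12\sum_j(\hat q_j-\nu_j)^2 .
\end{gather}
Finitely many of the real numbers $\nu_j$ may be non-zero. The parameter $\nu_0$ shifts the chemical potential. The others describe a potential $-\sum_{j\ne0}\nu_jf_j$ that is switched off at $t=0$, which sets off collective oscillations. For $\nu=0$ this is the model of Refs.~\cite{LNR,NZZ}.

Let $\xi_1,\dots,\xi_r$ be Hermitian matrices of norm at most one, supported on a fixed finite set of modes, and let $t_\alpha\in[0,t_*]$. We study the multi-time characteristic function
\begin{equation}
\mathcal C_\beta=\Tr\Big[\hat\rho\prod_{\alpha=1}^re^{it_\alpha\hat H}e^{i\beta\hat N[\xi_\alpha]}e^{-it_\alpha\hat H}\Big].
\end{equation}

Let $P$ project onto $|p|\le\Lambda$. For a real number $\sigma$, the \emph{screened PGPE} is
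\begin{equation}\label{pgpe}
i\partial_t\psi=P\Big[h+\sum_j\eta_jq_j(\psi)f_j\Big]\psi,\qquad \eta_j=\frac1{1+\sigma w_j},
\end{equation}
where $\psi=P\psi$ and $q_j(\psi)=\ip\psi{f_j\psi}-\Tr(Ph^{-1}f_j)$. Its initial data have probability density proportional to
\begin{equation}\label{gibbs}
\exp\Big[-\ip\psi{h\psi}-\frac12\sum_j\eta_j(q_j(\psi)-\nu_j)^2\Big].
\end{equation}
The ordinary PGPE is the case $\sigma=0$. We denote by $\mathcal C_{\Lambda,\sigma}$ the average of $\exp[i\sum_\alpha\ip{\psi(t_\alpha)}{\xi_\alpha\psi(t_\alpha)}]$.

\subsection{Accuracy and Choice of Cutoff}

Define
\begin{equation}
\chi=\frac{4\pi}\Lambda+\pi^{3/2}\zeta(\tfrac12)\sqrt\beta,\qquad L=\min(\Lambda,\beta^{-1/2}),\qquad \ee=|\sigma-\chi|+L^{-3/2},
\end{equation}
where $\zeta(\frac12)\approx-1.460$. Note that $|\chi|\le4\pi/L$.

\begin{theorem}
Fix $\kappa,w,\nu,t_*,r$, the set of observed modes, $\delta\in(0,\frac12]$ and $\epsilon>0$. There is a constant $C$ such that, for all sufficiently small $\beta$, all $\beta^{-\delta}\le\Lambda\le\beta^{-1/\delta}$ and all $|\sigma|\le4\pi/L$,
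\begin{equation}\label{main}
|\mathcal C_\beta-\mathcal C_{\Lambda,\sigma}|\le C\beta^{-\epsilon}\big(|\sigma-\chi|+L^{-3/2}\big),
\end{equation}
uniformly in the $t_\alpha$ and $\xi_\alpha$.
\end{theorem}

\begin{corollary}\label{c1}
If $\nu_j=0$ for $j\neq0$, the same bound holds for the equilibrium correlations $\langle\hat X(t)\hat Y\rangle$, where $\hat X$ and $\hat Y$ are finite products of operators $\beta\hat N[\xi]$ of the above type.
\end{corollary}

\begin{corollary}\label{c2}
The ordinary PGPE has error $O(\beta^{3/4-\epsilon})$ at the cutoff
\begin{equation}\label{opt}
\Lambda_*^2=\frac{16}{\pi\zeta(\frac12)^2}\,k_{\rm B}T\approx2.39\,k_{\rm B}T .
\end{equation}
For $\nu=0$ and a sufficiently weak non-zero $w$, its error in $\beta\langle\hat a_0^\dagger\hat a_0\rangle$ is at least $C^{-1}|\chi|-C\beta^{-\epsilon}L^{-3/2}$. Hence no other fixed ratio $\Lambda^2/k_{\rm B}T$ gives an error $o(\sqrt\beta)$ for this observable.
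\end{corollary}

The proof compares both systems with an unprojected classical field whose modes have the Bose occupations. Section~\ref{s3} treats the initial ensembles, Section~\ref{s4} the classical dynamics, and Section~\ref{s5} the quantum fluctuations.

\subsection{Conventions}

We write $X\lesssim Y$ for $X\le CY$, and $O(\beta^\infty)$ for a quantity smaller than every power of $\beta$. We set $\ell=\ln(1/\beta)$ and $R=\ell^{9/8}$. Then $e^{-R/C}=O(\beta^\infty)$, while $e^{CR^{3/4}}\le\beta^{-\epsilon}$ for small $\beta$. Vectors in channel space carry the Euclidean norm. In every estimate a channel contributes $\sqrt{w_j}$ times a power of $1+|k_j|$, so that channel sums converge.

Let $u$ be the centred complex Gaussian field with covariance $c$, and let $b=Pu$. Put $d(\varepsilon)=1/\varepsilon-c(\varepsilon)>0$. Adding to $b$ an independent Gaussian field of covariance $Pd(h)$ gives a field $v$ of covariance $Ph^{-1}$. Thus, for $x=u,v$,
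\[
x=b+z^x,\qquad z^x\text{ independent of }b,\text{ with covariance } D^u=(1-P)c,\quad D^v=Pd(h).
\]
For $n=0,1,2$, the derivatives with respect to $\varepsilon$ satisfy
\begin{equation}\label{der}
|c^{(n)}(\varepsilon_p)|\lesssim(1+|p|)^{-2-2n},\qquad |d^{(n)}(\varepsilon_p)|\lesssim(L+|p|)^{-2-2n}.
\end{equation}
For $|p|\gtrsim\Lambda$, $c$ therefore obeys the second bound too. Define
\[
y_j=\ip b{f_jb}-\Tr(Pcf_j)-\nu_j,\qquad \Phi^b=e^{-|y|^2/2}.
\]
An event is \emph{rare} if its probability is $O(\beta^\infty)$. It is \emph{negligible} if the expectation of $\Phi^b$ over it is $O(\beta^\infty)$. We write $X\prec Y$ if, for each $\epsilon>0$, $|X|\le\beta^{-\epsilon}Y$ outside a negligible event.

We use the Hanson--Wright inequality~\cite{RV}: for a centred Gaussian field $x$ of covariance $\Sigma$,
\begin{equation}\label{HW}
{\rm Prob}\big(|\ip x{Xx}-\Tr\Sigma X|>\lambda\|\Sigma^{1/2}X\Sigma^{1/2}\|_{\rm HS}\big)\le Ce^{-\lambda/C}.
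\end{equation}
We also use two lattice estimates, which follow by comparison with integrals. For $k\ne0$, $\Lambda'\geq1$ and $s>2$,
\begin{equation}\label{plane}
\sum_{p:\,2k\cdot p=m}(\Lambda'+|p|)^{-s}\lesssim|k|^{s}(\Lambda'+|m|)^{2-s}.
\end{equation}
A shell $||p|-\Lambda|\le\varrho$, with $\varrho\ge1$, contains $O(\varrho^3\Lambda^2)$ lattice points, of which $O(\varrho^2\Lambda)$ lie in any one plane.

Finally, let $\chi^u=-\sum_{|p|>\Lambda}c'(\varepsilon_p)$ and $\chi^v=-\sum_{|p|\le\Lambda}d'(\varepsilon_p)$, both $O(1/L)$. With $\vartheta(s)=[4\sinh^2(s/2)]^{-1}-s^{-2}$,
\begin{equation}\label{chi}
\chi^u-\chi^v=\beta^2\sum_p\vartheta(\beta\varepsilon_p)+\sum_{|p|>\Lambda}\varepsilon_p^{-2}=\chi+O(L^{-2}).
\end{equation}
Here the first term is a Riemann sum for $2\pi\sqrt\beta\int_0^\infty\sqrt s\,\vartheta(s)\,ds=2\pi\sqrt\beta\,\Gamma(\frac32)\zeta(\frac12)$, with error $O(\beta)$.

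\section{Equilibrium Correlations}\label{s3}

\subsection{The Quantum Ensemble}

Let $\hat A=\beta\hat N[h]$ and $\mathcal Z_0=\Tr e^{-\hat A}$.

\begin{lemma}\label{l1}
In trace norm, $\|\hat\rho-\mathcal Z^{-1}e^{-\hat W}e^{-\hat A}\|\lesssim\beta^{3/4}$.
\end{lemma}

\begin{proof}
The ideal-gas mean of $\hat W\geq0$ is bounded, so the Peierls--Bogoliubov inequality gives $\mathcal Z_0\lesssim\mathcal Z\le\mathcal Z_0$. The upper bound holds in each number sector, so $\langle\hat N^n\rangle\lesssim\beta^{-3n/2}$. The relative entropy of $\hat\rho$ with respect to the ideal gas is bounded. The entropy inequality applied to $\hat A/2$ therefore gives $\langle\hat A\rangle\lesssim\beta^{-3/2}$.

Let $\hat K=\hat A+\hat W$ and $\hat J_j=i[\hat K,\hat q_j]=\beta^2\hat N[i[h,f_j]]$. For real $\omega$ we have $\omega^2\lesssim(\omega+\omega^3)\tanh(\omega/2)$. Inserting this in the eigenbasis of $\hat K$ gives a bound of Falk--Bruch type~\cite{FB,LNR},
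\[
\langle\hat J_j^2\rangle\lesssim\langle[\hat q_j,[\hat K,\hat q_j]]\rangle+\langle[\hat J_j,[\hat K,\hat J_j]]\rangle .
\]
The first double commutator is $2\beta^3\hat N[|\nabla f_j|^2]$. In the second, $\hat A$ contributes $O(\beta^4\hat A)$ and $\hat W$ contributes $O(\beta^6\hat N^2+\beta^{9/2}\hat N)$. Hence $\langle\hat J_j^2\rangle\lesssim\beta^{3/2}$, and the same holds in the ideal gas.

Now
\[
e^{-\hat W}e^{-\hat A}-e^{-\hat K}=\int_0^1e^{-(1-s)\hat K}[\hat A,e^{-s\hat W}]e^{-s\hat A}\,ds .
\]
The operator $e^{-s\hat W}$ is a function of the commuting $\hat q_j$ with bounded derivatives. By the Leibniz rule, the commutator is a sum of the $\hat J_j$ times bounded operators, plus $O(\beta^3\hat N)$. The $\hat J_j$ may be placed on either side. For $s\le\frac12$ we group the commutator with $e^{-\hat K/2}$ on its left, and for $s\ge\frac12$ with $e^{-\hat A/2}$ on its right. This group has Hilbert--Schmidt norm $O(\beta^{3/4}\mathcal Z_0^{1/2})$. H\"older's inequality for Schatten norms bounds the integrand by $C\beta^{3/4}\mathcal Z_0$.
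\end{proof}

Let $|u\rangle$ be the coherent state of amplitude $u/\sqrt\beta$. Since $e^{-\hat A}=\mathcal Z_0\E|u\rangle\langle u|$, we obtain, for $\|\hat O\|\le1$,
\begin{equation}\label{Prep}
\Tr\hat\rho\,\hat O=\frac{\E\langle u|\hat Oe^{-\hat W}|u\rangle}{\E\langle u|e^{-\hat W}|u\rangle}+O(\beta^{3/4}).
\end{equation}

\subsection{The Classical Ensembles}

In the state $|u\rangle$ the atomic positions $x_i$ form a Poisson process of intensity $|u|^2/\beta$. We adjoin this process to the probability space and define $Z^u$ and $Z^v$ by
\[
y_j+Z^u_j=\beta\sum_if_j(x_i)-\Tr(cf_j)-\nu_j,\qquad y_j+Z_j^v=q_j(v)-\nu_j .
\]
Set $\Phi^u=e^{-|y+Z^u|^2/2}$ and $\Phi^v=e^{-\sum_j\eta_j(y_j+Z_j^v)^2/2}$. Then $\langle u|e^{-\hat W}|u\rangle=\E(\Phi^u|u)$, and weighting $v$ by $\Phi^v$ gives the ensemble~\eqref{gibbs}.

\begin{lemma}\label{l2}
For $x=u,v$ we have $\E\Phi^x\gtrsim1$, and $|\Phi^x/\Phi^b-1|\le\beta^{-\epsilon}L^{-1/2}$ outside a rare event. Moreover,
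\begin{equation}\label{weights}
\E\Big|\E(\Phi^v|b)-\Big(1+\frac\chi2\sum_jw_j\Big)\E(\Phi^u|b)\Big|\lesssim\ee .
\end{equation}
\end{lemma}

\begin{proof}
All moments of $|y|$ and $L^{1/2}|Z^x|$ are bounded. For the Gaussian parts this follows from \eqref{HW} and $\sum_p(1+|p|)^{-2}(L+|p|)^{-2}\lesssim1/L$. For the Poisson part, the $n$th cumulant given $u$ is $\beta^{n-1}\ip u{f_j^nu}$, and all moments of $\sqrt\beta\|u\|^2$ are bounded. The first two claims follow from Jensen's and Markov's inequalities.

Given $b$, $Z^x$ has mean zero and covariance
\[
2\,{\rm Re}\ip b{f_jD^xf_lb}+\Tr(D^xf_jD^xf_l),
\]
with the additional term $\beta\E(\ip u{f_jf_lu}|b)$ when $x=u$. Its fluctuations in $b$ are $O(L^{-2})$. Its mean is $\delta_{jl}w_j\tau^x+O(L^{-2})$, where
\[
\tau^u=\sum_{|p|>\Lambda}c_p^2+\beta\sum_pc_p,\qquad \tau^v=\sum_{|p|\le\Lambda}(\varepsilon_p^{-2}-c_p^2).
\]
The error arises from replacing $D^x_{p\pm k}$ by $D^x_p$, and is bounded using \eqref{der} and the shell count. Expanding in $Z^x$ to second order and in $\sigma$ to first order gives
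\begin{align*}
\E(\Phi^u|b)&=\Phi^b\Big[1+\tfrac12\tau^u\textstyle\sum_jw_j(y_j^2-1)\Big],\\
\E(\Phi^v|b)&=\Phi^b\Big[1+\tfrac12\tau^v\textstyle\sum_jw_j(y_j^2-1)+\tfrac12\sigma\sum_jw_jy_j^2\Big],
\end{align*}
with errors of mean modulus $O(L^{-3/2})$. Since $-c'=c^2+\beta c$, we have $\tau^u-\tau^v=\chi^u-\chi^v$. Equation~\eqref{chi} now gives \eqref{weights}.
\end{proof}

In particular, any of the three weights may be used to define negligible events.

\section{Non-Equilibrium Dynamics of the Classical Fields}\label{s4}

The channel $j=0$ contributes a function of $\hat N$ to $\hat H$, and a global phase to $\psi$. Neither affects our observables, so we omit it from the dynamics.

\subsection{Expansion in the Mean Field}

As in the uniqueness argument of NZZ, we compare mean-field potentials rather than fields, using estimates that hold simultaneously for all potentials. Let $F_j(t)=\Pi e^{ith}f_je^{-ith}\Pi$, where $\Pi=1$ for the field $u$ and $\Pi=P$ for $b$ and $v$. Given real functions $V_j(t)$, let $U_V$ solve $i\partial_tU_V=\sum_jV_jF_jU_V$ with $U_V(0)=1$. Define
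\begin{align}
Q_j^x[V](t)&=\ip x{U_V^\dagger(t)F_j(t)U_V(t)x}\nonumber\\
&=\sum_{n\ge0}i^n\sum_{j_1,\dots,j_n}\int_{0<s_1<\dots<s_n<t}V_{j_1}(s_1)\cdots V_{j_n}(s_n)\ip x{Xx}\,d^ns,\label{dyson}\\
X&=[F_{j_1}(s_1),[\dots,[F_{j_n}(s_n),F_j(t)]\dots]].\nonumber
\end{align}
We call $X$ a \emph{word} and its factors \emph{letters}. The self-consistent potentials solve
\[
V^u=Q^u[V^u],\qquad V^b=Q^b[V^b],\qquad V^v=\eta\,Q^v[V^v].
\]
These equations are equivalent to the corresponding Hartree equations, whose square-integrable solutions are global and unique because the interaction is bounded. The last is the screened PGPE.

Give each word the weight $\ww=\prod C\sqrt{w_{j}}(1+|k_{j}|)^a$, the product running over its letters. We may enlarge $C$ and $a$ as needed, so $\ww$ absorbs factors $C^n$ and powers of $\sum|k_j|$. Let $\|V\|_1=\int_0^{t_*}|V|\,dt$, and let $\mathcal B$ be the ball $\|V\|_1\le C_0\sqrt R$, with $C_0$ a large constant. On $\mathcal B$, summing the weights in \eqref{dyson} costs only a factor $e^{C\sqrt R}\prec1$.

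A word is a sum of at most $4^{n+1}$ monomials, each of which moves a plane wave along a path in $\mathbb Z^3$. A step $p\to p+k$ at time $s$ carries the phase $e^{i\Delta s}$, with the integer frequency
\[
\Delta=\varepsilon_{p+k}-\varepsilon_p=2k\cdot p+|k|^2 .
\]
If $\Pi=P$, paths that leave the ball $|p|\le\Lambda$ are deleted. Select one letter, with time $s$, and let a subscript $m$ denote the coefficient of $e^{ims}$. In each monomial, the paths contributing to this coefficient start on a single lattice plane.

Writing $X^x$ for the word with the projector appropriate to $x$, we decompose
\begin{equation}\label{split}
\ip x{X^xx}-\ip b{X^bb}=M^x+N^x+E^x,\qquad x=u,v.
\end{equation}
Here $M^x$ is the expectation of the left side, and
\[
N^x=\ip b{X^xz^x}+\ip{z^x}{X^xb}+\ip{z^x}{X^xz^x}-\Tr D^xX^x
\]
has zero mean given $b$. The edge term $E^u$ is the centred part of $\ip b{(X^u-X^b)b}$, and $E^v=0$.

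\begin{lemma}\label{l3}
Simultaneously for all words, selected letters, integers $m$ and times in $[0,t_*]$,
\[
\ip b{X^bb}_m\prec\frac\ww{1+|m|},\qquad |M^x_m|+|N_m^x|\prec\frac\ww{L+|m|},\qquad E_m^x\prec\frac{\ww L^{-1/2}}{L+|m|}.
\]
The first coefficient vanishes for $|m|>2|k|\Lambda$, where $k$ is the wave vector of the selected letter.
\end{lemma}

\begin{proof}
One-letter words have zero mean, since $k_j\neq0$. For longer words we use $\Tr(c[F,X'])=\Tr([c,F]X')$. The mean of $\ip b{X^bb}$ is then a sum over closed paths inside the ball, each weighted by a difference $c_{p+k}-c_p$. For $M^v$, $c$ is replaced by $d$. For $M^u$, the sum is over closed paths that leave the ball. By \eqref{der} the differences are of order $(1+|p|)^{-3}$ in the first case and $(L+|p|)^{-3}$ in the other two. Equation~\eqref{plane} gives the stated bounds for the means.

For the centred parts, the squared Hilbert--Schmidt norms in \eqref{HW} are bounded, up to $\ww^2$, by the following sums over a plane:
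\begin{align*}
b:&\quad \textstyle\sum(1+|p|)^{-4}\lesssim(1+|m|)^{-2},\\
N^x:&\quad \textstyle\sum(1+|p|)^{-2}(L+|p|)^{-2}\lesssim\ell\,(L+|m|)^{-2},\\
E^u:&\quad \textstyle\sum_{\rm shell}\Lambda^{-4}\lesssim\Lambda^{-3}.
\end{align*}
In the last case only frequencies $|m|\lesssim\Lambda$ occur, up to a factor absorbed in $\ww$.

It remains to make the bounds uniform. Outside a rare event, $\sum_p(1+|p|)^2|x_p|^2\le\beta^{-C}$. The coefficients are then $O(\ww\beta^{-C}m^{-2})$, which settles all $|m|$ above a fixed power of $1/\beta$. They are also Lipschitz in the times, with constant $\ww\beta^{-C}$. For the remaining $m$, apply \eqref{HW} with $\lambda=2^{n+1}R\prod(1+|k_j|)$ on a net of $(\lambda/\beta)^{C(n+1)}$ points in time. The sum of the failure probabilities over net points, frequencies and words is $O(\beta^\infty)$.
\end{proof}

We shall use this net argument again without comment. The bound for large $m$ also gives $\sum_m|\ip x{X^xx}_m|\prec\ww$.

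The fast fluctuations of the high modes are best measured in the weak norm
\[
\tn Y=\sup_{\omega\in\mathbb Z,\ \tau\le t_*}\Big|\int_0^\tau Y(t)e^{i\omega t}dt\Big|\le\|Y\|_1 .
\]
Inserting \eqref{split} into \eqref{dyson} defines $M^x[V]$, $N^x[V]$ and $E^x[V]$. Let $G^x=Q^x-Q^b$ be their sum, and let $\partial$ denote differentiation with respect to $V$.

\begin{lemma}\label{l4}
Uniformly for $V\in\mathcal B$,
\begin{gather}
\|\partial Q^b[V]Y\|_\infty\prec\tn Y,\qquad\|\partial^2Q^b[V](Y,Y')\|_\infty\prec\tn Y\,\|Y'\|_1,\label{a}\\
\|Q^b[V]\|_\infty\prec1,\qquad\sup_\tau\Big|\int_0^\tau Q^b[V]e^{i\omega t}dt\Big|\prec\frac1{1+|\omega|},\label{b}\\
\|G^x[V]\|_1\prec L^{-1/2},\qquad\|\partial G^x[V]Y\|_1\prec L^{-1/2}\|Y\|_1,\label{c}\\
\tn{N^x[V]}\prec L^{-1},\qquad\tn{E^x[V]}\prec L^{-3/2},\qquad\tn{\partial G^x[V]Y}\prec L^{-1}\|Y\|_1 .\label{d}
\end{gather}
\end{lemma}

\begin{proof}
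For \eqref{a}, select the letter carrying $Y$ and integrate its time first, between the neighbouring times. Each frequency gives at most $2\tn Y$, and the sum over frequencies costs a logarithm. The same sum bounds $\|Q^b\|_\infty$.

For the other bounds, select the innermost letter and integrate over $t>s_n$ first. Parseval's identity and $\sum_m(L+|m|)^{-2}\lesssim1/L$ give \eqref{c}. Against $e^{i\omega t}$, frequency $m$ gives $O(1/(1+|m+\omega|))$. Then \eqref{b} and \eqref{d} follow from
\[
\sum_{|m|\lesssim\Lambda}\frac1{(1+|m|)(1+|m+\omega|)}\lesssim\frac\ell{1+|\omega|},\qquad
\sum_m\frac1{(L+|m|)(1+|m+\omega|)}\lesssim\frac\ell L .\qedhere
\]
\end{proof}

\subsection{Response of the Above-Cutoff Atoms}

The next lemma is the origin of the screening. We write $\tilde V_\omega(\tau)=\int_0^\tau Ve^{i\omega t}dt$ and $(wV)_j=w_jV_j$.

\begin{lemma}\label{l5}
If $V\in\mathcal B$ and $|\tilde V_\omega(\tau)|\le B/(1+|\omega|)$ for all $\omega$ and $\tau$, then
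\[
\tn{M^x[V]+\chi^xwV}\prec BL^{-2}.
\]
\end{lemma}

\begin{proof}
In the path sum for $M^x$, the difference of occupations is $-\gamma\Delta$, where $\Delta$ is the frequency of the outermost letter. By \eqref{der}, the divided difference $\gamma$ is $O((L+|p|)^{-4})$.

For $n\ge2$, integrate $s_1$ over $(0,s_2)$, which gives $\tilde V_\Delta(s_2)$, and note that $|\Delta\tilde V_\Delta|\le B$. Independently, integrate $t$ over $(s_n,\tau)$ against $e^{i\omega t}$. By \eqref{plane}, the path sum is at most
\begin{equation}\label{pathsum}
\ww B\sum_m\frac1{(L+|m|)^2(1+|m+\omega|)}\lesssim\ww B\ell L^{-2}.
\end{equation}

For $n=1$, with $\Delta=\varepsilon_p-\varepsilon_{p'}$, the contribution to $M_j^x[V](t)$ is
\[
-\sum_{l,p,p'}\gamma_{pp'}(f_l)_{pp'}(f_j)_{p'p}\;i\Delta e^{-i\Delta t}\tilde V_{l,\Delta}(t).
\]
Both momenta lie in the ball for $x=v$, and at least one lies outside it for $x=u$. For $\omega\ne\Delta$, integration by parts gives
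\[
\int_0^\tau\big[i\Delta e^{-i\Delta t}\tilde V_\Delta(t)-V(t)\big]e^{i\omega t}dt=\frac{\Delta e^{i(\omega-\Delta)\tau}\tilde V_\Delta(\tau)-\omega\tilde V_\omega(\tau)}{\omega-\Delta}.
\]
This is $O(B/|\omega-\Delta|)$, and for $\omega=\Delta$ the integral is $O(B)$. We may therefore replace $i\Delta e^{-i\Delta t}\tilde V_\Delta$ by $V(t)$, with an error of the form \eqref{pathsum}. By the symmetry of $\gamma$, the remaining coefficient is $-\delta_{jl}w_j\sum_p\gamma_{p,p+k_j}$. By \eqref{der} and the shell count, this sum is $\chi^x+O(L^{-2})$.
\end{proof}

\subsection{Stability}

A direct Gr\"onwall estimate would lose a power of $\beta$ that grows with time. We avoid this by using the invariant measure of the PGPE, in the manner of Bourgain~\cite{Bourgain}, together with the smallness of the fluctuating response at short times.

\begin{lemma}\label{l6}
Let $\mathcal T=\eta\,\partial Q^v[V^v]$. Outside a negligible event, $\|V^v\|_\infty\lesssim\sqrt R$, and $(1-\mathcal T)^{-1}$ has norm at most $e^{CR^{3/4}}$ with respect to $\|\cdot\|_1$.
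\end{lemma}

\begin{proof}
Let $\mu_0$ be the measure \eqref{gibbs} with $\nu=0$. It is invariant by Liouville's theorem and the conservation of energy and norm. Its density with respect to the law of $v$ is at most $Ce^{-|q|^2/4}$. Hence, with $\mu_0$-probability $1-O(\beta^\infty)$, we have $|q(\psi)|\le\sqrt R$ and
\[
|\ip\psi{X\psi}|\le R\ww\quad\text{for all words }X\text{ and all times}.
\]
Here we used \eqref{HW}, and the bound $\ww\sum_{|p|\le\Lambda}(1+|p|)^{-3}\lesssim\ww\ell$ on the mean.

The two-letter word $[F_l(0),F_j(s)]$ obeys a better bound. Its two orderings differ by a phase $e^{2isk\cdot k'}$, except on a shell at the cutoff. Its Hilbert--Schmidt norm in \eqref{HW} is thus $O(\ww(s+1/\Lambda))$, and its centred part is at most $R\ww(s+1/\Lambda)$. Its mean, regarded as a matrix $\bar K(s)$, has Fourier coefficients $O(1/(1+|m|))$, so $\int_0^{t_*}|\bar K|^2ds\lesssim1$.

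By invariance, these bounds hold for $\psi(t)$ on a grid of times with spacing $\beta^C$. Since $\|\partial_t\psi\|\le\beta^{-C'}$, they extend to all $t\le t_*$ with larger constants.

The operator $\partial Q^v$ has the retarded kernel
\[
K_{jl}(t+s,t)=i\ip{\psi(t)}{[Pf_lP,\,\mathcal U^\dagger f_j\,\mathcal U]\psi(t)},
\]
where $\mathcal U$ is the projected one-body propagator from $t$ to $t+s$. Expanding $\mathcal U$ from time $t$ gives
\[
|K(t+s,t)|\lesssim|\bar K(s)|+R(s+1/\Lambda)+R\big(e^{C\sqrt Rs}-1\big).
\]
For $z\ge2C\sqrt R$, therefore,
\[
\sup_t\int_0^{t_*-t}e^{-zs}|K(t+s,t)|\,ds\lesssim z^{-1/2}+\frac R{\Lambda z}+\frac{R^{3/2}}{z^2}.
\]
Choose $z$ to be a large multiple of $R^{3/4}$. Then $\mathcal T$ has norm at most $\frac12$ on $L^1(e^{-zt}dt)$, and the resolvent bound follows.

Finally, the density of \eqref{gibbs} with respect to $\mu_0$ is proportional to $e^{\sum_j\eta_j\nu_jq_j}$, and is bounded in $L^2(\mu_0)$. By the Cauchy--Schwarz inequality and Lemma~\ref{l2}, the exceptional event is negligible for any fixed $\nu$.
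\end{proof}

\subsection{Comparison of the Trajectories}

Let $S^x[V]=\sum_\alpha\ip x{U_V^\dagger(t_\alpha)e^{it_\alpha h}\xi_\alpha e^{-it_\alpha h}U_V(t_\alpha)x}$, and let $S^x=S^x[V^x]$.

\begin{lemma}\label{l7}
Outside a negligible event, $V^u\in\mathcal B$, and $(1-\partial Q^u[V^u])^{-1}$ has norm $\prec1$ with respect to $\|\cdot\|_1$. There is a function $S_1(b)\prec1$ such that, for both $x=u$ and $x=v$,
\begin{equation}\label{S}
S^x-S^b-\chi^uS_1-n^x\prec\ee,\qquad \E(n^x|b)=0,\qquad n^x\prec L^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $x=b,u$, consider the map $V\mapsto V-(1-\mathcal T)^{-1}(V-Q^x[V])$. By \eqref{a}--\eqref{c} and $|\eta_j-1|\lesssim1/L$, we have $\|V^v-Q^x[V^v]\|_1\prec L^{-1/2}$. On the ball $\|V-V^v\|_1\le L^{-1/4}$, the same bounds give $\|\partial Q^x[V]-\mathcal T\|\prec L^{-1/4}$. The map is thus a contraction of this ball, and its fixed point is $V^x$. It follows that $\|V^x-V^v\|_1\prec L^{-1/2}$ and that $(1-\partial Q^x[V^x])^{-1}$ has norm $\prec1$.

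Put $\mathcal K=\partial Q^b[V^b]$, which depends only on $b$. By \eqref{a}, the resolvent $(1-\mathcal K)^{-1}=1+(1-\mathcal K)^{-1}\mathcal K$ also has norm $\prec1$ with respect to $\tn\cdot$.

Now let $x=u,v$ and $Y=V^x-V^b$, so that $\|Y\|_1\prec L^{-1/2}$. The equation for $V^v$ can be written $V^v=Q^v[V^v]-\sigma wV^v$. Expand both equations about $V^b$, using Lemma~\ref{l4}. Lemma~\ref{l5} applies to $V^b$ with $B\prec1$, by \eqref{b}. The coefficient of $-wV^b$ is $\chi^u$ for $x=u$, and $\chi^v+\sigma=\chi^u+O(\ee)$ for $x=v$. In both cases,
\begin{equation}\label{lin}
(1-\mathcal K)Y=N^x[V^b]-\chi^uwV^b+Y_1,\qquad \tn{Y_1}\prec L^{-1/2}\tn Y+\ee .
\end{equation}
This gives first $\tn Y\prec L^{-1}$, and then $\tn{Y_1}\prec\ee$.

The expansion of $S^x[V]$ contains words whose innermost factor is $\xi_\alpha$. These involve only modes with $|p|\le C+\sum|k_j|$, and $\sup_p|u_p|\prec1$. Consequently $S^b[V]$ obeys the bounds \eqref{a}. The difference $S^u[V]-S^b[V]$ requires $\sum|k_j|\ge\Lambda-C$, and is $O(\beta^\infty)$. Since $\sup_p|z_p^v|\prec\sqrt\beta$, the difference $S^v[V]-S^b[V]$ consists of a term $\prec\beta$ and a term linear in $z^v$. The latter and its derivative are $\prec\sqrt\beta\le1/L$.

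Taylor expansion about $V^b$ now gives \eqref{S}, with
\[
S_1=-\partial S^b[V^b](1-\mathcal K)^{-1}wV^b,\qquad n^x=\partial S^b[V^b](1-\mathcal K)^{-1}N^x[V^b].
\]
For $x=v$, the term linear in $z^v$, evaluated at $V^b$, is added to $n^v$. We set $S_1$ and $n^x$ to zero on the negligible event, depending only on $b$, where the bounds on $V^b$, $\partial S^b$ or the resolvent fail. Their moments are then bounded by powers of $1/\beta$.
\end{proof}

Write $\Phi^x=\Phi^b+(\Phi^x-\Phi^b)$ in the term containing $n^x$. The first part averages to zero given $b$. The second contributes $O(\beta^{-\epsilon}L^{-3/2})$ by Lemma~\ref{l2}. Hence
\[
\E\,\Phi^xe^{iS^x}=\E\big[\E(\Phi^x|b)\,e^{iS^b}(1+i\chi^uS_1)\big]+O(\beta^{-\epsilon}\ee).
\]
The constant factor in \eqref{weights} cancels on normalisation, and we conclude that
\begin{equation}\label{classical}
\mathcal C_{\Lambda,\sigma}=\frac{\E\,\Phi^ue^{iS^u}}{\E\,\Phi^u}+O(\beta^{-\epsilon}\ee).
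\end{equation}

\section{Quantum Fluctuations}\label{s5}

\subsection{Evolution of a Coherent State}

We expand about the classical trajectory following Hepp~\cite{Hepp}, and about the Bogoliubov evolution as in Ref.~\cite{BPPS}. The number of Bogoliubov excitations need not stay bounded here, so we use oscillations in time in place of estimates by the number operator.

Let $S_\alpha$ be the $\alpha$th term of $S^u$, and define the unitary operators
\[
\hat O_\alpha=e^{-iS_\alpha}e^{it_\alpha\hat H}e^{i\beta\hat N[\xi_\alpha]}e^{-it_\alpha\hat H}.
\]

\begin{lemma}\label{l8}
We have $\|(\hat O_\alpha-1)|u\rangle\|\prec\beta^{1/2}$ and $\langle u|\hat O_\alpha-1|u\rangle\prec\beta^{3/4}$.
\end{lemma}

\begin{proof}
Let $U=U_{V^u}$, $\tilde f_j(t)=U^\dagger F_jU$ and $g_j(t)=\tilde f_j(t)u$, and write $\hat\phi(g)=\hat a^\dagger(g)+\hat a(g)$. Pass to the frame of the one-body evolution $e^{-ith}U$, and displace by $u/\sqrt\beta$. Then $\hat q_j$ becomes $V_j^u+\sqrt\beta\,\hat\phi(g_j)+\beta\hat N[\tilde f_j]$. Up to a phase, the state $\Psi(t)$ starts from the vacuum $\Omega$ and evolves under
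\begin{equation}\label{fl}
\frac12\sum_j\Big(\hat\phi(g_j(t))+\sqrt\beta\,\hat N[\tilde f_j(t)]\Big)^2 .
\end{equation}

\emph{Bogoliubov evolution.} The quadratic part $\frac12\sum_j\hat\phi(g_j)^2$ generates a propagator $\hat U_2$, under which
\begin{align}
\hat a(t)&=\hat a-i\sum_j\int_0^tg_j(s)\hat\Theta_j(s)\,ds,\label{bog}\\
\hat\Theta_j(t)&=\hat\phi(g_j(t))+\sum_l\int_0^t\mathcal R_{jl}(t,s)\hat\phi(g_l(s))\,ds.\label{theta}
\end{align}
Here $\hat\Theta_j$ is the evolved $\hat\phi(g_j)$. To obtain \eqref{theta}, insert \eqref{bog} into $\hat\phi(g_j(t))$. This gives a Volterra equation with kernel $K_{jl}(t,s)=i\ip u{[\tilde f_l(s),\tilde f_j(t)]u}$, which is the kernel of $\partial Q^u[V^u]$. Thus $1+\mathcal R=(1-K)^{-1}$. The frequency sum noted after Lemma~\ref{l3} gives $K\prec1$ pointwise. Lemma~\ref{l7} and the identity $\mathcal R=K+K\mathcal R$ then give $\mathcal R\prec1$ pointwise.

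In the interaction picture of $\hat U_2$, the rest of \eqref{fl} is
\[
\hat I(t)=\frac12\sum_j\Big(\sqrt\beta\,\{\hat\Theta_j,\hat n_j\}+\beta\hat n_j^2\Big),
\]
where $\hat n_j(t)$ is $\hat N[\tilde f_j(t)]$ with $\hat a$ replaced by $\hat a(t)$. Let $\Psi_0=\Omega$ and $\Psi_n(t)=-i\int_0^t\hat I\Psi_{n-1}ds$. Each $\Psi_n$ contains at most $4n$ quanta. We claim that
\begin{equation}\label{graphs}
\|\Psi_n(t)\|\prec\beta^{n/4},\qquad\|\hat I(t)\Psi_n(t)\|\prec\beta^{(n-1)/4}.
\end{equation}

\emph{Chains.} A chain is a scalar $\ip u{\tilde f_{j_1}(s_1)\cdots\tilde f_{j_n}(s_n)u}$ of fixed length. We need two bounds: its modulus is $\prec\beta^{-1/2}$, and the integral of its modulus over any one $s_i$ is $\prec1$, uniformly in the other times.

To prove them, expand each $\tilde f$ as in \eqref{dyson}. Since no projector is present, each monomial is a phase times a momentum shift times a spatial translation. The translation vector is $\mathbf r=2\sum\pm ks$, summed over the letters. The centred part of the quadratic form in $u$ is $\prec\ww$ by \eqref{HW}. Its mean is at most $\ww\,\mathcal G(\mathbf r)$ in modulus, where $\mathcal G(\mathbf r)=\sum_pc_pe^{ip\cdot\mathbf r}$. This function is positive, since $c=\beta\sum_{n\ge1}e^{-n\beta h}$ is a sum of heat kernels. Moreover,
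\[
\mathcal G\le\sum_pc_p\lesssim\beta^{-1/2},\qquad\int_0^{2\pi}\mathcal G(\mathbf r+2ks)\,ds\le2\pi\sum_{p\cdot k=0}c_p\lesssim\ell .
\]
Summing the expansions, with their time ranges extended to $[0,t_*]$, proves both bounds.

\emph{Diagrams.} Insert \eqref{bog} and \eqref{theta} into the squared norms in \eqref{graphs}, and apply Wick's theorem in the vacuum. Each term is an integral of a product of chains. Closed loops of letters do not occur, since a vacuum contraction requires $\hat a$ to stand to the left of $\hat a^\dagger$.

The letters $\tilde f$ are paired into \emph{lines}. There is one line for each cubic or quartic vertex of $\hat I$, and one for each use of the integral term in \eqref{bog}. The two letters of a line either share one time variable, or have independent times joined by the bounded kernel $\mathcal R$. Regard the chains as nodes of a graph and the lines as its edges.

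In each connected component, bound one chain by its supremum $\beta^{-1/2}$ and remove it. Next choose a remaining chain that is joined by a line to a removed one. The time of its letter on that line occurs in no other remaining factor, so integrating over it removes the chain at a cost $\prec1$. Repeating this step bounds the component by $\beta^{-1/2}$.

Suppose there are $v_3$ cubic and $v_4$ quartic vertices, so that the prefactor is $\beta^\varrho$ with $\varrho=v_3/2+v_4$. Every component contains a vertex. It also contains an even number of cubic vertices, because each chain has two ends $u$, while a cubic vertex supplies one end and each use of the integral in \eqref{bog} supplies two. There are therefore at most $\varrho$ components, and the diagram is $\prec\beta^{\varrho/2}$.

For $\|\Psi_n\|^2$ we have $\varrho\ge n$. For $\|\hat I(t)\Psi_n\|^2$ we have $\varrho\ge n+1$, but two lines have a fixed time. Deleting them adds at most two components, and costs $\beta^{-1}$. This proves \eqref{graphs}.

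Let $\Psi'=\sum_{n=0}^4\Psi_n$. The generators are bounded by multiples of $(\hat N+1)^2$, and $\hat U_2\Psi'$ lies in the domain of every power of $\hat N$. Duhamel's formula and the unitarity of the exact evolution give
\begin{equation}\label{approx}
\|\Psi(t)-\hat U_2(t)\Psi'(t)\|\prec\beta^{3/4},\qquad\|\Psi'-\Omega\|\prec\beta^{1/4}.
\end{equation}

\emph{Observables.} In our frame $\beta\hat N[\xi_\alpha]-S_\alpha$ becomes $\hat B=\sqrt\beta\,\hat\phi(\tilde\xi u)+\beta\hat N[\tilde\xi]$. Here $\tilde\xi=\sum(\xi_\alpha)_{pp'}|\theta_p\rangle\langle\theta_{p'}|$, and the $\theta_p$ are the finitely many observed plane waves, propagated backwards from $t_\alpha$. Expanding the propagators and using $\sup_p|u_p|\prec1$ gives $\ip{\theta_p}u\prec1$ and $\ip{\theta_p}{g_j(s)}\prec1$.

For a function $\lambda(s)\prec1$, the second chain bound gives $\|\int\lambda g_j\,ds\|\prec1$. By \eqref{bog} and \eqref{theta}, the evolved $\hat a(\theta_p)$ is therefore a combination of creation and annihilation operators of vectors with norm $\prec1$. Thus $\hat B'=\hat U_2^\dagger\hat B\hat U_2$ has norm $\prec\sqrt\beta$ on states with at most sixteen quanta. Its linear part has zero vacuum mean, so $\ip\Omega{\hat B'\Omega}\prec\beta$.

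It follows that $\|\hat B'\Psi'\|\prec\beta^{1/2}$ and $\ip{\Psi'}{\hat B'\Psi'}\prec\beta^{3/4}$. The lemma follows from \eqref{approx} and the inequalities $|e^{is}-1|\le|s|$ and $|e^{is}-1-is|\le s^2/2$.
\end{proof}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of the Theorem]
Let $\hat O=\prod_\alpha\hat O_\alpha$. A unitary operator and its adjoint move a vector by the same distance. Telescoping the product therefore shows that $\hat O$ and $\hat O^\dagger$ obey the bounds of Lemma~\ref{l8}.

Write $e^{-\hat W}|u\rangle=\E(\Phi^u|u)|u\rangle+|u^\perp\rangle$. Since $e^{-\hat W}$ is a Lipschitz function of the $\hat q_j$,
\[
\|u^\perp\|^2\lesssim\sum_j{\rm Var}(\hat q_j)\lesssim\beta\|u\|^2\prec\beta^{1/2},
\]
the variances being taken in $|u\rangle$. Hence
\[
\langle u|(\hat O-1)e^{-\hat W}|u\rangle\prec\beta^{3/4}+\beta^{1/2}\beta^{1/4}.
\]
On the exceptional event we use $\|e^{-\hat W}|u\rangle\|^2\le\E(\Phi^u|u)$, so its contribution is $O(\beta^\infty)$ by the Cauchy--Schwarz inequality. Equation~\eqref{Prep} now gives
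\[
\mathcal C_\beta=\frac{\E\,\Phi^ue^{iS^u}}{\E\,\Phi^u}+O(\beta^{3/4-\epsilon}).
\]
Since $\beta^{3/4}\le L^{-3/2}$, comparison with \eqref{classical} proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
By the Feynman--Kac formula and $\hat W\ge0$, the position kernel of each reduced density matrix lies between zero and $\mathcal Z_0/\mathcal Z$ times its ideal-gas value. Integrating the kernels shows that $\beta\hat N_{\rm low}$ has bounded moments of all orders, where $\hat N_{\rm low}$ counts the atoms in the observed modes. The classical analogue follows from the bounded density of \eqref{gibbs} with respect to the Gaussian measure.

Choose a trigonometric polynomial $g$ with $|g(s)-s|\lesssim|s|^M$. Replace each factor $\beta\hat N[\xi]$ by $\beta^{-\epsilon}g(\beta^{1+\epsilon}\hat N[\xi])$, and do the same classically. All factors commute with $\hat N_{\rm low}$. By stationarity and the Cauchy--Schwarz inequality, the two-time correlations change by $O(\beta^{(M-1)\epsilon})$. The new correlations are finite sums of characteristic functions, with coefficients $O(\beta^{-C\epsilon})$ and $C$ independent of $M$. Take $M$ large, apply the Theorem, and rename $\epsilon$.
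\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
The first statement holds because $\chi=0$ at $\Lambda_*$. For the second, let $\bar n(\sigma)$ be the mean of $|\psi_0|^2$ in the ensemble \eqref{gibbs}. Then
\[
\bar n'(\sigma)=\tfrac12\sum_jw_j\eta_j^2\,{\rm Cov}(|\psi_0|^2,q_j^2).
\]
In the Gaussian measure, Wick's theorem gives ${\rm Cov}(|\psi_0|^2,q_j^2)=2w_j/(\kappa^2\varepsilon_{k_j})$ for $|k_j|\le\Lambda$. If $w$ is replaced by $\theta w$, it follows that
\[
\bar n'(\sigma)=\theta^2\Big[\sum_{|k_j|\le\Lambda}\frac{w_j^2}{\kappa^2\varepsilon_{k_j}}+O(\theta)\Big],
\]
uniformly in $\Lambda$ and small $\sigma$. For small fixed $\theta$ and large $\Lambda$, this gives $|\bar n(\chi)-\bar n(0)|\gtrsim|\chi|$. By Corollary~\ref{c1}, the quantum value is $\bar n(\chi)+O(\beta^{-\epsilon}L^{-3/2})$.
\end{proof}

\section{Discussion}

In ordinary units, our result replaces the Fourier transform $g_k$ of the pair potential by
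\[
\frac{g_k}{1+g_k(\partial n/\partial\mu)_{\mathbf I}},\qquad
\Big(\frac{\partial n}{\partial\mu}\Big)_{\mathbf I}=\frac1{k_{\rm B}T\lambda_T^3}\Big[\zeta(\tfrac12)+\frac8{k_c\lambda_T}\Big],
\]
where $k_c$ is the cutoff wave number and $\lambda_T$ the thermal wavelength. The quantity $(\partial n/\partial\mu)_{\mathbf I}$ is the compressibility of the Bose gas minus that of the c-field. It counts the response of the missing atoms, together with the error of equipartition below the cutoff. That such a term corrects the \emph{static} theory is familiar from effective-field-theory matching~\cite{AMT}. We have shown that the same term is the entire leading correction to the \emph{dynamics}. The noise of the fast atoms changes individual trajectories at the same order, but Lemma~\ref{l7} shows that it drops out of averages.

The cutoff \eqref{opt} lies above the window suggested by WDP. It also exceeds the ideal-gas values of about $1.34\,k_{\rm B}T$ and $1.9\,k_{\rm B}T$ obtained by matching the condensate fraction and the kinetic energy~\cite{PD}. There is no conflict with the finding of Ref.~\cite{PD} that the best cutoff depends on the observable. Those quantities depend on totals dominated by the high modes. Here the mean density of the high modes is absorbed into the chemical potential, and only low modes are observed.

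The Theorem concerns a periodic box, a smooth interaction of fixed range, number-conserving observables and a fixed time interval. The convergence theorem of NZZ also covers two dimensions, general polynomial observables and, for two-point functions, less regular interactions. For contact interactions we would expect exchange and repeated scattering to change the coefficient. In a harmonic trap the thermal cloud has slow modes of its own, for which a kinetic treatment such as that of Ref.~\cite{ZNG} may well be needed. We make no claim about these cases, nor that the exponent $3/4$ is optimal.

Within this setting, the extension anticipated by WDP exists and is provably more accurate than the ordinary method with a generic cutoff. It requires only a change of coupling constants, and at the cutoff \eqref{opt} it requires no change at all.

\end{document}
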